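# The optimal uniformity hypothesis in the transference principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gowers's abstract transference theorem assumes control of products of arbitrarily many dual functions. We show that products of two suffice. We deduce a transference theorem in the $U^k$ norm between any two measures that are close in $U^k$ and bounded in $U^{k+1}$. We also prove that $r=k+1$ is the least $r$ for which $\|\mu-1\|_{U^r}=o(1)$ guarantees dense models in $U^k$. The best previous value was $r=2k$. Finally, we show that the exponential loss in the dense model theorem is necessary, however large $r$ is.

## 1. Introduction

Functions are real-valued unless stated otherwise. Inner products and $L^p$ norms use the uniform probability measure, and norms of Fourier transforms use counting measure. We write $e(y)=e^{2\pi iy}$, $y_+=\max(y,0)$ and $\mathbb T=\mathbb R/\mathbb Z$. On a finite abelian group $G$,
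$$\|f\|_{U^k}^{2^k}=\mathbb E_{x\in G,\,t\in G^k}\prod_{\omega\in\{0,1\}^k}f(x+\omega\cdot t).$$
We use the standard properties of these norms [TV, Chapter 11], including monotonicity in $k$ and the Gowers–Cauchy–Schwarz inequality.

Given $\mu,\nu\ge0$ and a seminorm $\|\cdot\|$, say that **$\mu$ transfers to $\nu$ with error $\eta$** if for every $0\le f\le\mu$ there is $0\le g\le\nu$ with $\|f-g\|\le\eta$. When $\nu=1$, the function $g$ is called a *dense model* of $f$.

### Previous results

The transference principle originates with Green and Tao [GT] and was made explicit by Tao and Ziegler [TZ1]. Gowers [G] and Reingold, Trevisan, Tulsiani and Vadhan [RTTV] found short proofs by duality.

Gowers's version [G, Theorem 4.8 in the arXiv numbering] transfers $\mu$ to $(1-\delta)^{-1}\nu$ when $\|\mu-\nu\|$ is small. It assumes that the norm is detected by uniformly bounded dual functions, and that $K$-fold products of these have dual norm at most $C(K)$ for every $K$. Gowers asked whether the Green–Tao transference theorem holds under the sole hypothesis that $\|\mu-1\|_{U^r}$ is small for some $r$.

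Conlon, Fox and Zhao [CFZ] and Zhao [Z] removed the Green–Tao correlation condition by working in the weaker cut norm. Tao and Ziegler [TZ2] obtained models in uniformity norms from linear forms conditions. Dodos and Kanellopoulos [DK, Corollary 4.4] then answered Gowers's question: if $\|\mu-1\|_{U^{2k}}=o(1)$, then $\mu$ transfers to $1$ in $U^k$ with error $o(1)$.

The $U^{2k}$ hypothesis is also the one used in the recent work of Teräväinen and Wang [TW]. They obtain $[0,2]$-valued models with quasipolynomial bounds, under an additional hypothesis on correlations with nilsequences that they verify for the primes. Shao [S] has shown that no hypothesis $\|\mu-1\|_{U^r}=o(1)$ controls the number of three-term progressions. That counting question is separate from the existence of dense models, which is our subject.

### New results

The first result removes from Gowers's theorem all hypotheses on products of three or more dual functions.

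**Theorem A.** *Let $X$ be a finite set and $\|\cdot\|$ a seminorm on $\mathbb R^X$. Let $\mu,\nu\ge0$ have mean at most $1$. Let $\Phi\subseteq[-1,1]^X$ be nonempty, let $c:(0,1]\to(0,1]$, and let $C\ge1$. Suppose that for every $h$ with $|h|\le\max(\mu,\nu)$:*

*(a) if $s\in(0,1]$ and $\|h\|\ge s$, then $|\langle h,\phi\rangle|\ge c(s)$ for some $\phi\in\Phi$;*

*(b) $|\langle h,\phi\psi\rangle|\le C\|h\|$ for all $\phi,\psi\in\Phi$.*

*Then for each $0<\eta\le1/2$ there is $\varepsilon=\varepsilon(\eta,c,C)>0$ such that $\mu$ transfers to $\nu$ with error $\eta$ whenever $\|\mu-\nu\|\le\varepsilon$. If $C=1$ and $c(s)=(s/2)^\alpha$ with $\alpha\ge1$, one can take $\varepsilon=\exp(-\exp(\eta^{-O_\alpha(1)}))$.*

To recover Gowers's theorem, let $\Phi$ consist of his dual functions divided by $C(1)$. Of his constants $C(K)$, only $C(1)$ and $C(2)$ are used.

For the uniformity norms we obtain a theorem with no hypothesis on dual functions. Neither measure needs to be bounded, or close to a bounded function.

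**Theorem B.** *For each $k\ge2$ there is $C_k$ with the following property. Let $G$ be a finite abelian group and $0<\eta\le1/2$. Suppose that $\mu,\nu:G\to[0,\infty)$ satisfy*
$$\|\mu\|_{U^{k+1}},\ \|\nu\|_{U^{k+1}}\le1,\qquad \|\mu-\nu\|_{U^k}\le\exp(-\exp(\eta^{-C_k})).$$
*Then $\mu$ transfers to $\nu$ in $U^k$ with error $\eta$.*

By scaling, any fixed bound on the $U^{k+1}$ norms will do. When $\nu=1$ we save an exponential and can let the $U^{k+1}$ norm grow.

**Theorem C.** *For each $k\ge2$ there is $C_k$ with the following property. Let $G$ be a finite abelian group and $0<\eta\le1/2$. Suppose that $\mu:G\to[0,\infty)$ satisfies*
$$\kappa:=\|\mu-1\|_{U^k}\,\max(1,\|\mu\|_{U^{k+1}})^{2^k-2}\le\exp(-\eta^{-C_k}).$$
*Then $\mu$ transfers to $1$ in $U^k$ with error $\eta$.*

The next two results show that Theorem C is optimal up to the values of its exponents. First, a positive power of the $U^{k+1}$ norm is needed in $\kappa$.

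**Theorem D.** *For each $k\ge2$ there are $c_k,C_k>0$ with the following property. Fix $B\ge1$. For all sufficiently small $\varepsilon>0$ and all primes $N\ge N_0(k,B,\varepsilon)$, there are $0\le f\le\mu\le\varepsilon^{-C_k}$ on $\mathbb Z_N$ such that $\|\mu-1\|_{U^k}\le\varepsilon$ and*
$$\|f-g\|_{U^k}\ge c_k\qquad\text{whenever }\|g\|_2\le B.$$

Second, the exponential is needed. This remains true if $\mu$ is bounded, is uniform of much higher order, and the model may exceed $1$.

**Theorem E.** *For each $r\ge2$ and $B\ge1$ there is $c>0$ with the following property. For all $0<\varepsilon\le1/2$ and $N\ge N_0(r,B,\varepsilon)$, there are $0\le f\le\mu\le5B$ on $\mathbb Z_N$ such that $\|\mu-1\|_{U^r}\le\varepsilon$ and*
$$\|f-g\|_{U^2}\ge c\,(\log(1/\varepsilon))^{-2}\qquad\text{whenever }0\le g\le B.$$

Thus in $\mathbb Z_N$, quasipolynomial bounds of the kind in [TW] cannot follow from uniformity and size hypotheses on the majorant alone.

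Theorems C, D and E give the sharp answer to Gowers's question. Let $\Delta_{k,r}(\varepsilon)$ be the supremum of $\min_{0\le g\le1}\|f-g\|_{U^k}$ over all $G$ and all $0\le f\le\mu$ with $\|\mu-1\|_{U^r}\le\varepsilon$. Monotonicity of the uniformity norms gives the following.

**Corollary.** *Fix $k\ge2$ and $r\ge1$. As $\varepsilon\to0$,*
$$\Delta_{k,r}(\varepsilon)\gg1\qquad\text{if }r\le k,$$
$$(\log(1/\varepsilon))^{-2}\ll\Delta_{k,r}(\varepsilon)\ll(\log(1/\varepsilon))^{-c_k}\qquad\text{if }r\ge k+1.$$
*The same holds if $G$ is restricted to cyclic groups of prime order.*

We do not determine the exact power of the logarithm, or whether the second exponential in Theorem B is needed.

## 2. Products of two dual functions suffice

We begin with the duality argument of [G, RTTV], arranged so that only products of at least two factors occur.

**Lemma 2.1.** *Let $\Phi\subseteq[-1,1]^X$ be nonempty, and let $\mu,\nu\ge0$ satisfy $\|\mu-\nu\|_1\le3$. Let $0<\tau\le1/2$ and $n=\lceil\tau^{-6}\rceil$. Suppose that*
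$$|\langle\mu-\nu,\phi_1\cdots\phi_j\rangle|\le2^{-n}\tau^2\qquad(2\le j\le n+2,\ \phi_i\in\Phi).\tag{1}$$
*Then for each $0\le f\le\mu$ there is $0\le g\le\nu$ with $|\langle f-g,\phi\rangle|\le7\tau$ for all $\phi\in\Phi$.*

*Proof.* On $[-1,1]$ put $R(y)=y_+/\max(y,\tau)^2$. This function is bounded by $\tau^{-1}$, is $\tau^{-2}$-Lipschitz, and satisfies $|y_+-y^2R(y)|\le\tau$. Its Bernstein polynomial is
$$Q(y)=\sum_{i=0}^n\binom niR\Big(\frac{2i}n-1\Big)\Big(\frac{1+y}2\Big)^i\Big(\frac{1-y}2\Big)^{n-i}.$$
This is the expectation of $R$ at the average of $n$ independent signs of mean $y$. Hence $|Q-R|\le\tau^{-2}n^{-1/2}\le\tau$.

So $P(y)=y^2Q(y)$ is within $2\tau$ of $y_+$ on $[-1,1]$. Its monomials have degrees between $2$ and $n+2$, and the absolute values of its coefficients sum to at most $2^n/\tau$.

Let $\Psi$ be the closed convex hull of $\Phi\cup-\Phi$. For $\psi\in\Psi$, expanding powers and using (1) gives $|\langle\mu-\nu,P(\psi)\rangle|\le\tau$. Therefore $\langle\mu-\nu,\psi_+\rangle\le7\tau$. By the minimax theorem,
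$$\min_{0\le g\le\nu}\max_{\psi\in\Psi}\langle f-g,\psi\rangle
=\max_{\psi\in\Psi}\big(\langle f,\psi\rangle-\langle\nu,\psi_+\rangle\big)
\le\max_{\psi\in\Psi}\langle\mu-\nu,\psi_+\rangle\le7\tau.\qquad\square$$

The new observation is that (a) and (b) together force multiplication by a dual function to preserve smallness. This can be iterated.

*Proof of Theorem A.* Put $w=\max(\mu,\nu)$, $\tau=c(\eta)/8$ and $n=\lceil\tau^{-6}\rceil$. Define
$$s_0=2^{-n}\tau^2/C,\qquad s_{i+1}=\min(s_i,\,c(s_i)/C),\qquad\varepsilon=s_n/2.$$
We claim that
$$|h|\le w,\quad\|h\|<s_{i+1},\quad\phi\in\Phi\quad\Longrightarrow\quad\|h\phi\|<s_i.\tag{2}$$
Indeed, $|h\phi|\le w$. If $\|h\phi\|\ge s_i$, then (a) and (b) give $\psi\in\Phi$ with
$$c(s_i)\le|\langle h\phi,\psi\rangle|=|\langle h,\phi\psi\rangle|\le C\|h\|<c(s_i),$$
which is impossible.

Since $|\mu-\nu|\le w$ and $\|\mu-\nu\|<s_n$, iterating (2) gives
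$$\|(\mu-\nu)\phi_1\cdots\phi_j\|<s_{n-j}\le s_0\qquad(0\le j\le n).$$
Applying (b) to these functions gives (1). Given $0\le f\le\mu$, take $g$ from Lemma 2.1. Then $|f-g|\le w$, and $|\langle f-g,\phi\rangle|<c(\eta)$ for all $\phi\in\Phi$. By (a), $\|f-g\|<\eta$.

If $C=1$ and $c(s)=(s/2)^\alpha$, then $s_{i+1}\ge s_i^{2\alpha}$. So $s_n\ge s_0^{(2\alpha)^n}$ with $n\le\eta^{-O_\alpha(1)}$, which gives the stated bound. $\square$

**Remark.** Products of two cannot be replaced by single functions in (b). Take $X=\{-1,0,1\}$, $\Phi=\{1,x\}$ and $\|h\|=\max_{\phi\in\Phi}|\langle h,\phi\rangle|$. Let $\mu=1_{\{-1,1\}}$, $\nu=2\cdot1_{\{0\}}$ and $f=1_{\{1\}}$. Then $\|\mu-\nu\|=0$, but $\|f-g\|\ge1/3$ for all $0\le g\le\nu$.

## 3. Truncated dual functions and the proof of Theorem B

In Sections 3–5, implied constants may depend on $k$. Put $d=k-1$, $V=\{0,1\}^d$ and $V^*=V\setminus\{0\}$. Write $h^{(a)}$ for the translate $h(\cdot+a)$. For $j\ge0$ and $t\in G^j$, let
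$$A_jh(t)=\mathbb E_x\prod_{\omega\in\{0,1\}^j}h(x+\omega\cdot t).$$
Thus $A_0h=\mathbb Eh$, and for $j\ge1$,
$$\mathbb EA_jh=\|h\|_{U^j}^{2^j},\qquad
\mathbb E(A_jh)^2=\|h\|_{U^{j+1}}^{2^{j+1}},\qquad
\mathbb E(A_jh)^4\le\|h\|_{U^{j+2}}^{2^{j+2}}.\tag{3}$$
For the last inequality, apply $|\mathbb EF|\le\|F\|_{U^2}$ to $F(x)=\prod_\omega h(x+\omega\cdot t)$ and average the fourth power over $t$.

Expanding the square and applying Gowers–Cauchy–Schwarz also gives
$$\bigg(\mathbb E_{t\in G^j}\Big(\mathbb E_x\prod_{\omega\in\{0,1\}^j}h_\omega(x+\omega\cdot t)\Big)^2\bigg)^{1/2}\le\prod_{\omega\in\{0,1\}^j}\|h_\omega\|_{U^{j+1}}.\tag{4}$$

For $b:G^d\to[-1,1]$ and $\mathbf h=(h_\omega)_{\omega\in V^*}$, define
$$D(b;\mathbf h)(x)=\mathbb E_{t\in G^d}\,b(t)\prod_{\omega\in V^*}h_\omega(x+\omega\cdot t).$$
Call this a **$w$-dual function** if $|h_\omega|\le w$ for all $\omega$. By Cauchy–Schwarz and (4), every function $v$ satisfies
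$$|\langle v,D(b;\mathbf h)\rangle|\le\|v\|_{U^k}\prod_{\omega\in V^*}\|h_\omega\|_{U^k}.\tag{5}$$
Substituting $t'=t+u$ in a product of two such functions gives
$$D(b;\mathbf h)\,D(\tilde b;\tilde{\mathbf h})=\mathbb E_{u\in G^d}\,D\Big(b\,\tilde b^{(u)};\ \big(h_\omega\tilde h_\omega^{(\omega\cdot u)}\big)_{\omega\in V^*}\Big).\tag{6}$$

The next proof follows the shift-and-Hölder argument of [GT, Lemma 6.3]. With only two factors, the resulting average is exactly a power of the $U^{k+1}$ norm, so no correlation condition is needed.

**Lemma 3.1.** *If $\phi$ and $\psi$ are $w$-dual functions, then for every $v$,*
$$|\langle v,\phi\psi\rangle|\le\|v\|_{U^k}\,\|w\|_{U^{k+1}}^{2^k-2}.$$

*Proof.* If $|F|\le F'$, then $\|F\|_{U^k}\le\|F'\|_{U^k}$. So (5) and (6) give
$$|\langle v,\phi\psi\rangle|\le\|v\|_{U^k}\,\mathbb E_u\prod_{\omega\in V^*}\|w\,w^{(\omega\cdot u)}\|_{U^k}.$$
Each $\omega\cdot u$ is uniformly distributed on $G$, and $|V^*|\le2^k$. By Hölder's inequality the expectation is at most
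$$\Big(\mathbb E_{a\in G}\|w\,w^{(a)}\|_{U^k}^{2^k}\Big)^{|V^*|/2^k}=\|w\|_{U^{k+1}}^{2|V^*|}.$$
Finally, $2|V^*|=2^k-2$. $\square$

Theorem A requires bounded test functions, but a $w$-dual function can be very large. Capping its values, as in [CG], would lose identity (6). We truncate the differences $t$ instead.

**Lemma 3.2.** *Let $w\ge0$ and $T\ge\max(1,\mathbb Ew)$. Set*
$$\Omega=\{t\in G^d:\ A_jw(t_1,\dots,t_j)\le T\text{ for }1\le j\le d\}.$$

*(i) The set $\Omega$ is invariant under changing the sign of any coordinate.*

*(ii) If $|b|\le T^{-d}1_\Omega$ and $|h_\omega|\le w$ for all $\omega$, then $|D(b;\mathbf h)|\le1$ everywhere.*

*(iii) If $|h|\le w$, then $b_h:=T^{-k}1_\Omega A_dh$ satisfies $|b_h|\le T^{-d}1_\Omega$, and*
$$\langle h,D(b_h;h,\dots,h)\rangle\ge T^{-k}\Big(\|h\|_{U^k}^{2^k}-\mathbb E\,1_{\Omega^c}(A_dw)^2\Big).$$

*Proof.* (i) Translating $x$ by $t_i$ shows that $A_jw$ is unchanged by $t_i\mapsto-t_i$.

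(ii) Let $\Omega_j\subseteq G^j$ be defined by the first $j$ conditions. Fix $x$ and put
$$I_j=\mathbb E_{t\in G^j}\,1_{\Omega_j}(t)\prod_{\omega\in\{0,1\}^j\setminus\{0\}}w(x+\omega\cdot t),\qquad I_0=1.$$
In $I_j$, bound $1_{\Omega_j}(t)$ by $1_{\Omega_{j-1}}(t_1,\dots,t_{j-1})$. Then $t_j$ occurs only in the factors with $\omega_j=1$. The average of their product over $t_j$ is exactly $A_{j-1}w(t_1,\dots,t_{j-1})$, which is at most $T$ on $\Omega_{j-1}$. Hence $I_j\le TI_{j-1}$, and $|D(b;\mathbf h)(x)|\le T^{-d}I_d\le1$.

(iii) We have $|A_dh|\le A_dw$, and the inner product equals $T^{-k}\,\mathbb E\,1_\Omega(A_dh)^2$. Now use (3). $\square$

*Proof of Theorem B.* After halving $\mu$, $\nu$ and $\eta$, we may assume that $w=\max(\mu,\nu)$ satisfies $\|w\|_{U^{k+1}}\le1$. In particular $\mathbb Ew\le1$. Let $\Phi$ be the set of $w$-dual functions that take values in $[-1,1]$. Lemma 3.1 gives hypothesis (b) of Theorem A with $C=1$.

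To check (a), suppose that $|h|\le w$ and $\|h\|_{U^k}\ge s$, where $0<s\le1$. Take $T=4d\,s^{-2^{k+1}}$. By (3) and Markov's inequality, $\mathbb P(\Omega^c)\le d/T$. Since $d+2=k+1$, Cauchy–Schwarz and (3) give
$$\mathbb E\,1_{\Omega^c}(A_dw)^2\le(d/T)^{1/2}=\tfrac12s^{2^k}.$$
By Lemma 3.2, the function $\phi=D(b_h;h,\dots,h)$ belongs to $\Phi$, and
$$\langle h,\phi\rangle\ge\tfrac12T^{-k}s^{2^k}\ge(s/2)^\alpha$$
for some $\alpha$ depending only on $k$. Theorem A now applies. $\square$

**Remark.** Theorem B covers measures that have no dense model. On $\{\pm1\}^n$, take $\mu=\prod_i(1+n^{-1/4}x_i)$. Any three vertices of a random cube are independent, so $\|\mu\|_{U^r}^{2^r}=(1+O_r(1/n))^n=O_r(1)$ for every $r$. However, $\phi=n^{-3/4}\sum_ix_i$ satisfies $\|\hat\phi\|_{4/3}=1$, $\langle\mu,\phi\rangle=1$ and $\|\phi\|_2=n^{-1/4}$. Hence $\|\mu-g\|_{U^2}\ge1-n^{-1/4}\|g\|_2$ for every $g$.

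## 4. Proof of Theorem C

Let $\Phi_0$ be the set of $1$-dual functions. They take values in $[-1,1]$. By (6), any product of members of $\Phi_0$ is an average of members of $\Phi_0$. This is the closure property used in [Z, TZ2].

We show that $\Phi_0$ detects the $U^k$ norm. The proof combines Lemmas 3.1 and 3.2 with the densification method of [CFZ], as used in [TZ2, DK].

**Proposition 4.1.** *There is $\alpha=\alpha(k)\ge1$ with the following property. Let $\mu\ge0$, let $\kappa$ be as in Theorem C, and put $w=(1+\mu)/2$. Suppose that $0<s\le1/2$ and $\kappa\le s^\alpha$. If $|h|\le w$ and $\|h\|_{U^k}\ge s$, then $\langle h,\phi\rangle\ge s^\alpha$ for some $\phi\in\Phi_0$.*

*Proof.* We have $\|w-1\|_{U^k}\le\kappa\le1$, so $\mathbb Ew\le2$. Also $\|w\|_{U^{k+1}}\le\max(1,\|\mu\|_{U^{k+1}})$. Lemma 3.1 therefore gives
$$|\langle w-1,\psi^2\rangle|\le\kappa\qquad\text{for every $w$-dual function }\psi.\tag{7}$$

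Expanding $w=1+(w-1)$ and applying (4) shows that $\|A_jw-1\|_2=O(\kappa)$ for $j\le d$. Use Lemma 3.2 with $T=2$. Chebyshev's inequality gives $\mathbb P(\Omega^c)=O(\kappa^2)$, so
$$\mathbb E\,1_{\Omega^c}(A_dw)^2\le2\,\mathbb P(\Omega^c)+2\|A_dw-1\|_2^2=O(\kappa^2).$$

Fix $b=b_h$. For a family $(h_\omega)_{\omega\in V}$, put
$$\Lambda=\mathbb E_{x,t}\,b(t)\prod_{\omega\in V}h_\omega(x+\omega\cdot t).$$
Start with $h_\omega=h$ for all $\omega$. If $\alpha$ is large, Lemma 3.2(iii) gives $\Lambda\ge\lambda_0:=2^{-k-1}s^{2^k}$. We will replace the functions at the nonzero vertices by bounded ones, one at a time.

Suppose that all $|h_\omega|\le w$ and that $\Lambda\ge\lambda>0$. Let $\sigma\in V^*$. The substitution $x'=x+\sigma\cdot t$, $t_i'=(-1)^{\sigma_i}t_i$ gives
$$\Lambda=\langle h_\sigma,\psi\rangle,\qquad\psi=D\big(b_\sigma;(h_{\omega\oplus\sigma})_{\omega\in V^*}\big).$$
Here $\oplus$ is addition modulo $2$, and $b_\sigma$ is $b$ composed with the sign changes. The function $\psi$ does not involve $h_\sigma$, and $|\psi|\le1$ by Lemma 3.2(i) and (ii). By Cauchy–Schwarz and (7),
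$$\lambda^2\le(\mathbb Ew)\langle w,\psi^2\rangle\le2(\|\psi\|_2^2+\kappa).$$
Replace $h_\sigma$ by $\psi/2$, which satisfies $|\psi/2|\le1/2\le w$. The new value of $\Lambda$ is $\|\psi\|_2^2/2$. This is at least $\lambda^2/8$, provided that $\kappa\le\lambda^2/4$.

Do this once for each $\sigma\in V^*$. The successive lower bounds $\lambda_{i+1}=\lambda_i^2/8$ are all at least $s^{O(1)}$, with an exponent independent of $\alpha$. So for large $\alpha$ the proviso holds at every step, and the final value of $\Lambda$ is at least $s^\alpha$. This value is $\langle h,\phi\rangle$ for some $\phi\in\Phi_0$. $\square$

*Proof of Theorem C.* Put $s=\eta/2$, $\tau=s^\alpha/8$ and $n=\lceil\tau^{-6}\rceil$. If $C_k$ is large enough, then $\kappa\le2^{-n}\tau^2\le s^\alpha$. By the closure property and (5), all $\phi_1,\dots,\phi_j\in\Phi_0$ satisfy
$$|\langle\mu-1,\phi_1\cdots\phi_j\rangle|\le\|\mu-1\|_{U^k}\le\kappa.$$
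Also $\|\mu-1\|_1\le\mathbb E\mu+1\le3$.

Given $0\le f\le\mu$, Lemma 2.1 provides $0\le g\le1$ with $|\langle f-g,\phi\rangle|<s^\alpha$ for all $\phi\in\Phi_0$. Proposition 4.1, applied to $h=(f-g)/2$, shows that $\|f-g\|_{U^k}<\eta$. $\square$

## 5. Proof of Theorem D

Put $m=2^{k-1}$, $p=2m=2^k$ and $\ell=m(m+1)/2$. The example comes from rank-one symmetric $m\times m$ matrices over a finite field, which split into two classes according to a quadratic character. The majorant lives on both classes, and $f$ lives on one of them.

### Step 1: a finite-field example

Let $q$ be a large prime. Define $\iota:\mathbb F_q^m\to\mathbb F_q^\ell$ by $\iota(v)=(v_iv_j)_{i\le j}$. For $a\in\mathbb F_q^\times$, let
$$\rho_a(y)=q^\ell\,\mathbb P_v\big(a\iota(v)=y\big).$$
Then $0\le\rho_a\le q^\ell$, and
$$\hat\rho_a(\xi)=\mathbb E_v\,e(-aQ_\xi(v)/q),\qquad Q_\xi(v):=\xi\cdot\iota(v).$$
As $\xi$ ranges over $\mathbb F_q^\ell$, the form $Q_\xi$ ranges once over all quadratic forms in $m$ variables. If $Q_\xi$ has rank $j$, diagonalising it and evaluating the Gauss sums gives
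$$|\hat\rho_1(\xi)|=q^{-j/2},\qquad\hat\rho_a(\xi)=\Big(\frac aq\Big)^j\hat\rho_1(\xi),$$
where $(\frac aq)$ is the Legendre symbol.

A form of rank $j$ is determined by its radical and a form on the quotient. So the number of such forms is
$$O\big(q^{j(m-j)+j(j+1)/2}\big)=O\big(q^{jm-j(j-1)/2}\big).$$
For $j=1$ it is exactly $q^m-1$. Since $p=2m$, the forms of rank $j$ contribute $O(q^{-j(j-1)/2})$ to $\sum_\xi|\hat\rho_1(\xi)|^p$, and those of rank one contribute $1-q^{-m}$.

Fix a nonresidue $a$ and put $\rho=(\rho_1+\rho_a)/2$. All coefficients of odd rank cancel in $\rho$. Hence
$$\|\widehat{\rho-1}\|_p^p=O(1/q),\qquad
\|\widehat{\rho_1-1}\|_p^p=1+O(1/q),\qquad
\|\widehat{\rho_1-1}\|_\infty=q^{-1/2}.\tag{8}$$

### Step 2: passing to the circle

Let $K\ge0$ be the Fejér kernel on $\mathbb T^\ell$ with $\hat K(\xi)=\prod_i(1-|\xi_i|/q)_+$. Let $z=(1,2q,\dots,(2q)^{\ell-1})$. For $F:\mathbb F_q^\ell\to\mathbb R$, define a real trigonometric polynomial on $\mathbb T$ by
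$$JF(\theta)=\mathbb E_y\,F(y)K(\theta z-y/q)=\sum_{\xi\in\mathbb Z^\ell}\hat K(\xi)\,\hat F(\xi\bmod q)\,e\big((\xi\cdot z)\theta\big).$$
The map $\xi\mapsto\xi\cdot z$ is injective on the support of $\hat K$. In each residue class modulo $q$, at most $2^\ell$ of the weights $\hat K(\xi)$ are nonzero, and they sum to $1$. It follows that $J$ is a positive linear operator with $J1=1$, and that
$$2^{-\ell}\|\hat F\|_p\le\|\widehat{JF}\|_p\le\|\hat F\|_p,\qquad\|\widehat{JF}\|_\infty\le\|\hat F\|_\infty.\tag{9}$$

### Step 3: passing to $\mathbb Z_N$

For $h:\mathbb Z_N\to\mathbb R$, let
$$\mathcal Dh(x)=\mathbb E_{t\in\mathbb Z_N^k}\prod_{\omega\in\{0,1\}^k\setminus\{0\}}h(x+\omega\cdot t)$$
be the usual dual function.

**Lemma 5.1.** *Fix a real trigonometric polynomial $H$ on $\mathbb T$, and put $H_N(x)=H(x^{k-1}/N)$. As $N\to\infty$ through primes,*
$$\|H_N\|_{U^k}\to\|\hat H\|_p,\qquad\|\mathcal DH_N\|_2^2\to\sum_j|\hat H(j)|^{2p-2}.$$

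*Proof.* We use a standard consequence of Weyl differencing: if $R$ is a fixed nonconstant integer polynomial in several variables, then $\mathbb E\,e(R/N)\to0$ as $N\to\infty$ through primes.

Expanding $H$ writes $\mathcal DH_N(x)$ as a fixed finite sum of terms
$$\Big(\prod_{\omega\ne0}\hat H(j_\omega)\Big)\,\mathbb E_t\,e(R(x,t)/N),\qquad R(x,t)=\sum_{\omega\ne0}j_\omega(x+\omega\cdot t)^{k-1}.$$
If the polynomial $R$ depends on $t$, then
$$\mathbb E_x\big|\mathbb E_t\,e(R(x,t)/N)\big|^2=\mathbb E_{x,t,t'}\,e\big((R(x,t)-R(x,t'))/N\big)\to0.$$

Identify each $\omega$ with a subset of $\{1,\dots,k\}$. Consider a monomial of degree $k-1$ that involves exactly the variables $t_i$ with $i\in S$, and possibly $x$. Its coefficient in $R$ is a positive multiple of $\sum_{\omega\supseteq S}j_\omega$. So $R$ is independent of $t$ precisely when
$$\sum_{\omega\supseteq S}j_\omega=0\qquad(1\le|S|\le k-1).$$
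By downward induction on $|S|$, these equations determine every $j_\omega$ from $j_{(1,\dots,1)}$. Their solutions are therefore $j_\omega=(-1)^{|\omega|+1}j$ with $j\in\mathbb Z$, and then $R=jx^{k-1}$. Consequently
$$\mathcal DH_N(x)=\sum_j|\hat H(j)|^{p-2}\hat H(j)\,e(jx^{k-1}/N)+o_{L^2}(1).$$
The finitely many phases $e(jx^{k-1}/N)$ that occur are asymptotically orthonormal. Both limits follow, using $\|H_N\|_{U^k}^p=\langle H_N,\mathcal DH_N\rangle$ for the first. $\square$

### Step 4: conclusion

Choose a prime $q\in[\varepsilon^{-p-1},2\varepsilon^{-p-1}]$, and then take $N$ large. Define
$$\mu=(J\rho)_N,\qquad f=\tfrac12(J\rho_1)_N,\qquad h=2f-1=\big(J(\rho_1-1)\big)_N.$$
Since $J$ is positive and $J1=1$, we have $0\le f\le\mu\le q^\ell\le\varepsilon^{-C_k}$. For small $\varepsilon$, (8), (9) and Lemma 5.1 give
$$\|\mu-1\|_{U^k}=O(q^{-1/p})\le\varepsilon,\qquad
\|h\|_{U^k}\ge2^{-\ell-1},\qquad
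\|\mathcal Dh\|_2^2=O\big(q^{-(p-2)/2}\big).$$
If $\|g\|_2\le B$, then Gowers–Cauchy–Schwarz gives
$$\|f-g\|_{U^k}\,\|h\|_{U^k}^{p-1}\ge\langle f-g,\mathcal Dh\rangle\ge\tfrac12\|h\|_{U^k}^p-(B+1)\|\mathcal Dh\|_2.$$
Once $\varepsilon$ is small in terms of $k$ and $B$, the right side is at least $\frac14\|h\|_{U^k}^p$. Hence $\|f-g\|_{U^k}\ge2^{-\ell-3}$. $\square$

## 6. Proof of Theorem E

Here implied constants may depend on $r$ and $B$. The majorant is a periodic function of a long sum of independent variables. Such functions are exponentially uniform, as in Viola and Wigderson's analysis of the mod $m$ function [VW]. We detect one of its peaks with a quadratic test function.

**The majorant.** Let $m=\lceil4B\rceil\le5B$ and $a=1/(6m)$. The Fejér kernel
$$K_m(y)=\sum_{|j|<m}(1-|j|/m)\,e(jy)$$
satisfies $0\le K_m\le m$. If $|y|\le a$, then $\cos(2\pi jy)\ge1/2$ for all $|j|<m$, so $K_m(y)\ge m/2\ge2B$.

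For an even integer $n$, define on $\mathbb T^n$
$$S(\theta)=\sum_{i=1}^n\cos(2\pi\theta_i),\qquad M=K_m\circ S,\qquad\Psi=a^2-S^2.$$
Then $M\ge2B$ wherever $\Psi>0$.

**Uniformity.** Uniformity norms on tori are defined using Haar measure, with the usual conjugations for complex functions. They are multiplicative under tensor products. So $\|e(jS)\|_{U^r}=\gamma_j^n$, where $\gamma_j=\|e(j\cos2\pi\theta)\|_{U^r(\mathbb T)}$. Explicitly,
$$\gamma_j^{2^r}=\int_{\mathbb T^{r+1}}e(jW),\qquad W(\theta,t)=\operatorname{Re}\Big(e(\theta)\prod_{i=1}^r(1-e(t_i))\Big).$$
The function $W$ is continuous and its range is a nontrivial interval. Thus for $j\ne0$ the continuous function $e(jW)$ is nonconstant, and $\gamma_j<1$.

Put $\gamma=\max_{0<|j|<m}\gamma_j<1$. The triangle inequality gives $\|M-1\|_{U^r}\le m\gamma^n$. Fix an even $n=O(\log(1/\varepsilon))$ with $m\gamma^n\le\varepsilon/2$.

**The test function.** The variable $S$ has the distribution of $Y-Y'$, where $Y$ and $Y'$ are independent sums of $n/2$ independent cosines. By Chebyshev's inequality, $\mathbb P(|Y|\le\sqrt n)\ge3/4$. Cover $[-\sqrt n,\sqrt n]$ by $O(\sqrt n)$ disjoint intervals $I$ of length $a/2$. By Cauchy–Schwarz,
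$$\mathbb P(|S|\le a/2)\ge\sum_I\mathbb P(Y\in I)^2\gg n^{-1/2}.$$
The constant Fourier coefficient of $\Psi$ is $O(n)$. There are $O(n^2)$ other nonzero coefficients, each of size $O(1)$. Hence
$$\int\Psi_+\gg n^{-1/2},\qquad\|\hat\Psi\|_{4/3}\ll n^{3/2}.\tag{10}$$

**Passing to $\mathbb Z_N$.** Let $L=\lfloor\log N\rfloor$ and define a homomorphism
$$\pi:\mathbb Z_N\to\mathbb T^n,\qquad\pi(x)=(L^{i-1}x/N)_{i=1}^n.$$
For each fixed nonzero $\xi\in\mathbb Z^n$, we have $\sum_i\xi_iL^{i-1}\not\equiv0\pmod N$ once $N$ is large. By Weyl's criterion, $\pi(x)$ equidistributes in $\mathbb T^n$ as $N\to\infty$. By independence, $(\pi(x),\pi(t_1),\dots,\pi(t_r))$ equidistributes in $(\mathbb T^n)^{r+1}$.

Put $\mu=M\circ\pi$ and $\psi=\Psi\circ\pi$. Since $M$ and $\Psi_+$ are continuous, for large $N$ we have
$$\|\mu-1\|_{U^r}\le\varepsilon,\qquad\mathbb E\psi_+\gg n^{-1/2}.$$
The frequencies of $\Psi$ remain distinct for large $N$, so (10) also gives $\|\hat\psi\|_{4/3}\ll n^{3/2}$.

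Let $f=\mu1_{\{\psi>0\}}$. If $0\le g\le B$, then
$$\langle f-g,\psi\rangle\ge2B\,\mathbb E\psi_+-B\,\mathbb E\psi_+\gg n^{-1/2}.$$
On the other hand, Parseval's identity and Hölder's inequality give
$$\langle f-g,\psi\rangle\le\|\widehat{f-g}\|_4\,\|\hat\psi\|_{4/3}\ll n^{3/2}\|f-g\|_{U^2}.$$
Therefore $\|f-g\|_{U^2}\gg n^{-2}\gg(\log(1/\varepsilon))^{-2}$. $\square$
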